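\documentclass[preprintnumbers,amsmath,amssymb,preprint]{revtex4}

\begin{document}

\title{Radially stable stars with continuous light disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light disk is an interval $[r_-,r_+]$ of radii, each of which carries a null circular geodesic. Its isotropic matter profile is known, but the core that supports it has been left unspecified. We study light disks in regular perfect-fluid stars, with stability referring to linear barotropic radial perturbations. We first determine all the disks that occur in causal stars, and find that $r_+/r_-$ can be arbitrarily large. We then prove that every stable star obeys $r_+/r_-<\cosh\Delta_*+\sqrt{2/3}\,\sinh\Delta_*\simeq1.6295$, where $\Delta_*=\arctan(\sqrt2)/\sqrt3$, and that this constant is optimal. If the star is both stable and causal, then $r_+/r_-<1.27$ and $0.301<m(r_-)/r_-<1/3$. An exact stable and causal star with $r_+/r_-=\sqrt{11}/3$ is presented. We also prove that the light-ring radii of any stable causal star form the empty set, a pair, or a single closed interval. This excludes stable causal stars with multiple optical necks, whose existence was posed as an open problem by Karlovini, Rosquist and Samuelsson.
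\end{abstract}
\maketitle

\section{Introduction}

Horizon-scale images \cite{EHT} now probe the region in which gravity can hold light on circular orbits. Unstable light rings govern the short-wavelength ringdown of black holes \cite{Car}, while stable ones slow the decay of waves around horizonless objects \cite{Keir}. The light rings of a horizonless object come in pairs \cite{CBH}, unless they are degenerate \cite{Hod18}.

Hod \cite{Hod} found an extreme form of degeneracy: an isotropic shell $r_-\le r\le r_+$ in which every radius carries a light ring. He derived the density and pressure of this light disk. From the dominant and strong energy conditions he obtained the bounds
\begin{equation}\label{hod}
\frac14\le C_{\rm c}\le\frac14+\frac{r_-^2}{6r_+^2}\le\frac5{12},\qquad C_{\rm c}\equiv\frac{m(r_-)}{r_-},
\end{equation}
on the compactness of the supporting core. Li et al.\ \cite{Li} computed images of such spacetimes and noted that $C_{\rm c}<1/3$ if the pressure vanishes at $r_+$. Anisotropic versions appear in \cite{DR,RS,Rio}. In particular, Riojas \cite{Rio} characterized the stresses that produce a continuum of light rings, and discussed the marginal stability of layers with zero radial pressure.

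The isotropic shell is a piece of the Buchdahl--Land solution \cite{BL}, which is singular at the centre. A regular core is assumed in \cite{Hod}, but it is constructed neither there nor in \cite{Li}, and the stability of the resulting star is not examined.

An older question concerns discrete light rings. Karlovini, Rosquist and Samuelsson \cite{KRS} showed that the optical geometry of a causal star can have arbitrarily many necks, that is, unstable light rings. Their examples with several necks are radially unstable. They left open whether a star with several necks can be both stable and causal.

Both matters are part of one question: which sets of light rings can a regular, radially stable star support? We shall show that light disks are possible and find the optimal bound on their width. For causal matter we shall narrow the window (\ref{hod}) by a factor of five and exclude multiple necks.

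\section{Description of the system}

We use units with $G=c=1$ and write the metric of a static, spherical perfect fluid as
\begin{equation}
ds^2=-n^2dt^2+\mu^{-1}dr^2+r^2d\Omega^2,\qquad \mu=1-\frac{2m(r)}{r}.
\end{equation}
A \emph{star} is a horizonless solution with a regular centre, a finite radius $R$ and a Schwarzschild exterior of mass $M$. We require $0<p\le\rho$ for $r<R$ and $p(R)=0$. The density is piecewise smooth and strictly decreasing, with $\rho(0)-\rho(r)=O(r^2)$. Downward jumps, which describe first-order phase transitions, are allowed. The two profiles then define an increasing equation of state $\rho(p)$.

We work with the dimensionless functions
\begin{equation}
C=\frac mr,\qquad P=4\pi r^2p,\qquad E=4\pi r^2(\rho+p),\qquad g=\frac{\dot n}{n},
\end{equation}
the first two of which are Bondi's variables \cite{Bon}. A dot denotes $d/d\ell$, where $\ell=\ln r$. We also set $\Sigma=n/\sqrt\mu$ and $dK=-4\pi r^2d\rho\ge0$. The Einstein equations give
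\begin{equation}\label{alg}
g\mu=C+P,\qquad\text{equivalently}\qquad(1+2g)\mu=1+2P,
\end{equation}
and
\begin{gather}
\dot C=E-g\mu,\qquad \dot P=2P-Eg,\qquad dE=(2-g)E\,d\ell-dK,\nonumber\\
\dot g=\frac{E(1+g)-1}{\mu}+(1+2g)(1-g),\qquad \dot\Sigma=\frac E\mu\Sigma .\label{bg}
\end{gather}
We treat a density jump as a segment of the profile on which $d\ell=0$ while $\rho$ runs through the intermediate values. The end of the profile, where $r=R$ and $\rho=0$, is denoted by $R^+$. We shall use Buchdahl's theorem \cite{Buch}, by which $C<4/9$ at every radius of a star.

A star is \emph{causal} if $dp/d\rho\le1$, that is, if
\begin{equation}\label{causal}
dS\equiv dK-Eg\,d\ell=-4\pi r^2d(\rho-p)\ge0 .
\end{equation}
A causal star has $\rho>p$ for $r<R$. Otherwise $\rho=p$ would hold from some radius outward, and $p\propto n^{-2}$ could not reach zero.

Light rings are the critical points of the optical radius $r/n$, and necks are its local minima. Light rings are thus located where $g=1$, or $3C+P=1$. At such a radius $\dot g=(2E-1)/\mu$. A \emph{light disk} is a maximal interval $[r_-,r_+]$, with $r_+>r_-$, on which $g=1$. On it Eqs.~(\ref{bg}) reproduce the solution of \cite{Hod}:
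\begin{equation}\label{disk}
E=\frac12,\qquad C=\frac{1+s}4,\qquad P=\frac{1-3s}4,\qquad s=(4C_{\rm c}-1)\frac{r^2}{r_-^2}.
\end{equation}
The difference $\rho-p=3s/(8\pi r^2)$ is constant in the disk, so $dS=0$ there. The conditions $0\le p\le\rho$ become $0\le s\le1/3$.

\section{Regular causal stars that contain light disks}\label{sec:exist}

This section determines which disks occur in causal stars, without regard to stability. The conditions $\rho>p$ and $p(r_+)\ge0$ require
\begin{equation}\label{window}
\frac14<C_{\rm c}\le\frac14+\frac{r_-^2}{12r_+^2}.
\end{equation}
We now show that there is no other restriction.

Consider the regular solutions with $4\pi(\rho-p)=2\lambda$, where $0\le\lambda<1/2$, normalized by $n=4\pi(\rho+p)=1$ at the centre. They exist and depend continuously on $\lambda$ \cite{RSch}, and they satisfy
\begin{equation}
E=r^2/n^2,\qquad P=E/2-\lambda r^2 .
\end{equation}
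The curve $(C,P)$ starts at the origin and enters the triangle $C>0$, $P>0$, $3C+P<1$. The solution stays regular there, since $\mu>1/3$.

Every such curve leaves the triangle. For $\lambda>0$ this follows from $C\ge2\lambda r^2/3$. For $\lambda=0$ we have $\dot P=2P(1-g)>0$, and $C=r^{-1}\int_0^rP\,dr<P$. If this curve stayed inside, it would tend to the fixed point $C=P=1/4$ with $P$ monotonic. That is impossible, because the fixed point is a focus with eigenvalues $-1\pm i\sqrt3$. The curve with $\lambda=0$ therefore exits through the side $g=1$, at a point with $C<1/4$.

All exits are transversal. On the side $P=0$ we have $\dot P=-Eg<0$. On the side $g=1$ a tangency would require $E=1/2$. By uniqueness for the autonomous system obeyed by $(C,g,E)$, the solution would then have $g\equiv1$, which contradicts regularity. Hence $E>1/2$ at these exits, and the exit point depends continuously on $\lambda$.

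At an exit with $g=1$ we have $r^2\ge E>1/2$, and so $\ln n\ge\int C\,d\ell>\lambda/6$. On the other hand, $P\ge0$ requires $2\lambda n^2\le1$. These conditions conflict for $\lambda$ close to $1/2$, and those curves exit through $P=0$. By continuity, each point of the side $g=1$ with $1/4<C<1/3$ is an exit point.

Given data that obey (\ref{window}), take the core that exits at $C=C_{\rm c}$. Lower the density there until $E=1/2$, and continue with (\ref{disk}) up to $r_+$. If $p(r_+)=0$, the star ends there. Otherwise, lower the density slightly once more and continue with a constant $\rho-p>0$. The second drop gives $\dot g<0$, so the disk ends exactly at $r_+$. The density remains bounded away from zero, so Buchdahl's bound forces $p$ to vanish at a finite radius.

Thus \emph{a light disk occurs in a causal star if and only if it satisfies (\ref{window})}. In particular, $r_+/r_-$ can be arbitrarily large.

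\section{The maximal width of a radially stable light disk}

Stability changes this conclusion. We shall derive two inequalities that hold throughout every stable star, and then evaluate them in the disk.

\subsection{The stability criterion}

We consider linear radial perturbations, proportional to $e^{i\omega t}$, that preserve the equation of state \cite{Noteb}. Let $\xi$ be the displacement, and let $\delta$ denote an Eulerian variation. Define
\begin{equation}
f=\delta m=-E\xi,\qquad H=\frac{r\,\delta p}{\rho+p}.
\end{equation}
The linearized mass and Euler equations are
\begin{equation}
\partial_rf=4\pi r^2\delta\rho,\qquad \partial_r\Big(\frac Hr\Big)=-\frac{\delta g}{r}+\frac{\omega^2\xi}{\mu n^2}.
\end{equation}
With $\delta g$ computed from (\ref{alg}), they take the Sturm--Liouville form
\begin{equation}\label{SL}
df=\psi\,d\sigma,\qquad d\psi=-(Q_0+\omega^2Q_1)f\,dr,
\end{equation}
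where
\begin{equation}
\psi=\frac{\Sigma H}{r},\qquad d\sigma=\frac{r\,dK}{g\Sigma},\qquad Q_0=\frac{\Sigma(1+2g)}{\mu r^2},\qquad Q_1=\frac{\Sigma}{\mu n^2E}.
\end{equation}
The boundary conditions are $f(0)=f(R^+)=0$. This is Chandrasekhar's pulsation problem \cite{Cha}, written in terms of the mass perturbation as in \cite{SWZ}. We call a star \emph{stable} if its energy
\begin{equation}
{\cal E}[\varphi]=\int\Big(\frac{d\varphi}{d\sigma}\Big)^2d\sigma-\int Q_0\varphi^2dr
\end{equation}
is positive for every nonzero $\varphi$ that vanishes at both ends and has $d\varphi/d\sigma\in L^2(d\sigma)$. This is the usual condition that all $\omega^2$ be positive.

From now on $(f,H)$ denotes the solution with $\omega=0$, $f(0)=0$ and $\psi(0)=1$. It obeys
\begin{equation}\label{static}
df=\frac Hg\,dK,\qquad \dot H=\Big(1-\frac E\mu\Big)H-\frac{1+2g}{\mu}f .
\end{equation}
The classical Jacobi criterion states that \emph{the star is stable if and only if $f>0$ on $(0,R^+]$}. Indeed, if $f$ has a zero, cutting $f$ off there gives a trial function with ${\cal E}=0$. If $f>0$, integration of $d(\psi\varphi^2/f)$ gives
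\begin{equation}
{\cal E}[\varphi]=\int\Big(\frac{d\varphi}{d\sigma}-\frac{\psi\varphi}{f}\Big)^2d\sigma .
\end{equation}
There is no boundary term at the centre, where $f\simeq\sigma$ and $\varphi^2=o(\sigma)$. The integral vanishes only for $\varphi\propto f$, which the condition at $R^+$ excludes.

\subsection{Two inequalities for stable stars}

The equation of state enters (\ref{bg}) and (\ref{static}) only through $dK$. This term cancels in the differentials of the combinations
\begin{equation}
X=gf-(3C+P-E)H,\qquad Z=gf+(E+2P)H,\qquad V=gf+EH,
\end{equation}
which are therefore unchanged across density jumps. Equations (\ref{alg}), (\ref{bg}) and (\ref{static}) give
\begin{align}
\dot X&=-\frac E\mu X+\frac{2gf}{\mu},\label{X}\\
\dot Z&=\Big(3-\frac E\mu-\frac{3Eg}{E+2P}\Big)Z-\frac{gf}{\mu}\Big[4-6C+6P-\frac{3E(C+P)}{E+2P}\Big],\label{Z}\\
\dot V&=\Big(3-g-\frac E\mu\Big)V-\Big(g^2+2g+\frac{2C}{\mu}\Big)f.\label{V}
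\end{align}

Let the star be stable, so that $f>0$. By (\ref{X}), $\Sigma X$ increases from its central value zero. The square bracket in (\ref{Z}) is at least $4-9C+3P$, which is positive by Buchdahl's theorem. Since $Z=V=gf>0$ at $R^+$, inward integration of (\ref{Z}) and (\ref{V}) keeps both functions positive. Hence
\begin{equation}\label{XZV}
X>0,\qquad Z>0,\qquad V>0\qquad\text{for}\quad0<r\le R .
\end{equation}

\subsection{The upper bound on the width}

In a light disk set $T=\sqrt{2\mu}=\sqrt{1-s}$. Then $T_0\le T\le1$, where $T_0=\sqrt{2/3}$, and $\dot T=T-1/T$. Equations (\ref{static}) reduce to $\dot f=H/2$ and $\dot H=(1-T^{-2})H-6T^{-2}f$. Up to a positive constant factor, their general nonzero solution is \cite{Noter}
\begin{equation}\label{exact}
f=\sqrt3\,T\cos\theta+\sin\theta,\qquad H=2\sqrt3\,T\cos\theta-6\sin\theta,\qquad\dot\theta=\frac{\sqrt3}{T}.
\end{equation}
It gives $X=4\sin\theta$ and $Z=3\sqrt3\,T^3\cos\theta-(9T^2-4)\sin\theta$. The inequalities (\ref{XZV}) therefore confine the phase, modulo $2\pi$, to
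\begin{equation}\label{phase}
0<\theta<\sqrt3\,\Delta(T),\qquad\Delta(T)\equiv\frac1{\sqrt3}\arctan\frac{3\sqrt3\,T^3}{9T^2-4}.
\end{equation}

Let $\chi(r)=\int_r^{r_+}dr'/(r'T)$ and $T_+=T(r_+)$. The ratio $v=r_+/r$ obeys $dv/d\chi=Tv$ and $d^2v/d\chi^2=v$, so that
\begin{equation}\label{ratio}
r_+/r=\cosh\chi+T_+\sinh\chi .
\end{equation}
The phase advances by $\sqrt3\,\chi(r_-)$ across the disk. Thus (\ref{phase}) gives $\chi(r_-)<\Delta(T_+)$, and
\begin{equation}
r_+/r_-<W(T_+),\qquad W(T)\equiv\cosh\Delta(T)+T\sinh\Delta(T).
\end{equation}

It remains to maximize $W$ on $[T_0,1]$. We have
\begin{equation}
\Delta'=-\frac{9T^2(4-3T^2)}{(9T^2-4)^2+27T^6},\qquad W'=\big[1-|\Delta'|(1+T\coth\Delta)\big]\sinh\Delta .
\end{equation}
On this interval $T^2(4-3T^2)$ decreases and $(9T^2-4)/T^3$ increases. Hence $T^6|\Delta'|$ decreases. It follows that $|\Delta'|\le|\Delta'(T_0)|=1$, and that the logarithmic derivative of $|\Delta'|$ is at most $-6/T$.

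The logarithmic derivative of $1+T\coth\Delta$ is at most $1/T+1/\Delta$. This is less than $6/T$, because $\Delta\ge\Delta(1)>0.46$. The square bracket in $W'$ is therefore increasing, and $W$ takes its maximum at an endpoint. The endpoint values are $W(1)\simeq1.591$ and $W(T_0)\simeq1.6295$. We conclude that \emph{every light disk of a stable star satisfies}
\begin{equation}\label{main}
\frac{r_+}{r_-}<W_*\equiv\cosh\Delta_*+\sqrt{\frac23}\,\sinh\Delta_*,\qquad\Delta_*=\frac{\arctan\sqrt2}{\sqrt3}.
\end{equation}

\subsection{Optimality of the bound}

Fix any ratio $r_+/r_-\in(1,W_*)$, and let the disk extend to the surface. Then $T_+=T_0$, and (\ref{ratio}) gives $\chi(r_-)<\Delta_*$. Since $W_*^2<3$, we also have $\mu_-\equiv\mu(r_-)<4/9$.

Take a core with $\rho=\rho_0(1-\epsilon r^2/r_-^2)$, where $\rho_0$ is fixed by the required mass $m(r_-)$. The function $n$ solves the linear isotropy equation
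\begin{equation}
\sqrt\mu\,\frac{d}{dr}\Big(\frac{\sqrt\mu}{r}\frac{dn}{dr}\Big)=n\frac{d}{dr}\Big(\frac m{r^3}\Big),\qquad g(r_-)=1,
\end{equation}
which is regular in the variable $r^2$ down to the centre. For $\epsilon=0$ the solution is $n\propto1-\sqrt{\mu_-\mu}$. It has $E=1$ at the edge of the core, and at the centre
\begin{equation}
\frac p\rho=\frac{3\sqrt{\mu_-}-1}{3-3\sqrt{\mu_-}}<1 .
\end{equation}
The inequalities $n>0$, $0<p<\rho$ and $E(r_-)>1/2$ persist for small $\epsilon>0$. A downward density jump then joins the core to the disk, and the result is a star.

In this core $dK=O(\epsilon)$, so $0<f=O(\epsilon)$ and $\psi=1+O(\epsilon)$. The jump has $\int dK=1/2+O(\epsilon)$, and it raises $f$ to $H/2+O(\epsilon)$. By (\ref{exact}), $\theta(r_-)=O(\epsilon)$. For small $\epsilon$ the function $f$ is therefore positive throughout the disk, and $\theta(R)<\arctan\sqrt2$. The last inequality gives $f(R^+)=Z(R)>0$, so the star is stable.

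Hence \emph{every ratio in $(1,W_*)$ occurs in a stable star}.

\section{Light rings of stars that are both stable and causal}

The nearly incompressible cores just used are not causal. In this section we impose stability and causality together. We first treat arbitrary light rings and then return to disks.

\subsection{The pressure perturbation at the innermost light ring}

Suppose that a stable causal star has light rings, and let $r_1$ be the innermost one. Then $r_1\le R$, because $g(0)=0$ and $g=M/(r-2M)$ decreases in the exterior. Define
\begin{equation}
Y=(1-g)f-\tfrac13(2E-P-3C)H .
\end{equation}
Equations (\ref{alg}), (\ref{bg}) and (\ref{static}) give the identity
\begin{equation}\label{Y}
\frac{d(\Sigma Y)}{\Sigma}=\Big(\frac1g-\frac13\Big)H\,dS+\frac{2(E-2P)(1-g)}{3\mu}f\,d\ell .
\end{equation}

By (\ref{SL}), $\psi=\Sigma H/r$ is strictly decreasing. If $H(r_1)\ge0$, then $H>0$ on $(0,r_1)$. On that interval we also have $g<1$, $E>2P$ and $dS\ge0$. Since $Y(0)=0$, Eq.~(\ref{Y}) gives $Y(r_1)>0$. However, as $r\to r_1$ from below, $Y$ tends to $-(2E-1)H/3$, and $2E-1=\mu\dot g\ge0$ in that limit. This is a contradiction. Hence $H<0$ on $[r_1,R]$.

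In view of (\ref{XZV}), the function
\begin{equation}
j=-H/V
\end{equation}
is therefore positive and continuous on $[r_1,R]$. From (\ref{static}), (\ref{V}) and $gf=(1+Ej)V$ we obtain
\begin{equation}\label{j}
\frac{dj}{d\ell}=\Phi\equiv\frac{(1+2g)(1+Ej)}{g\mu}+\Big(2g+\frac{2C}{g\mu}\Big)j+E\Big(2+g+\frac{2C}{g\mu}\Big)j^2 .
\end{equation}

\subsection{The number of light rings}

The function $j$ yields a maximum principle for $1-g$. Set
\begin{equation}
A=\tfrac12-E,\qquad B=1-g,\qquad D=jA-B .
\end{equation}
Equations (\ref{bg}) give $dA=-2EB\,d\ell+dS$ and $\dot B=2A/\mu+(E/\mu-1-2g)B$. Eliminating $A$, we find on $[r_1,R]$
\begin{equation}\label{coop}
\dot B=a_1B+a_2D,\qquad dD=(a_3B+a_4D)\,d\ell+j\,dS,
\end{equation}
with the bounded coefficients
\begin{align}
a_1&=a_2+\frac E\mu-1-2g,& a_2&=\frac{2}{\mu j},\nonumber\\
a_3&=a_4-2Ej-\frac E\mu+1+2g,& a_4&=\frac{\Phi-2/\mu}{j}.
\end{align}
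Equation (\ref{j}) implies $\Phi\ge2/\mu+2Ej/\mu+2Ej^2$. Both $a_2$ and $a_3$ are therefore positive.

Positive integrating factors remove $a_1$ and $a_4$. After an increasing change of radial coordinate, (\ref{coop}) becomes
\begin{equation}\label{mp}
\frac{d^2\tilde B}{d\tau^2}-q\tilde B\ge0,\qquad q>0,
\end{equation}
where $\tilde B$ is $B$ times a positive function. At a density jump, the slope of $\tilde B$ jumps upward.

By (\ref{mp}), $\tilde B$ is convex wherever it is positive, so it cannot be positive between two of its zeros. Since $g$ decreases in the exterior, the set of all radii with $g\ge1$ is a single closed interval $[r_1,r_2]$.

Suppose that $g=1$ at an interior point of this interval. That point lies below $R$, and it is a maximum of $\tilde B$. Both one-sided slopes vanish there, because the slope cannot jump downward. Variation of constants in (\ref{mp}) then gives $\tilde B\ge0$ on both sides of the point, that is, on all of $[r_1,R]$. Hence $r_2\le R$, and $g\equiv1$ on $[r_1,r_2]$.

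We conclude that \emph{the light-ring radii of a stable causal star form the empty set, a pair, or a single closed interval, which may be a point}. The optical radius $r/n$ increases up to $r_1$, does not increase on $[r_1,r_2]$, and increases beyond $r_2$. \emph{It therefore has at most one neck.}

\subsection{The compactness of the supporting core}

Let the star now contain a light disk. Then $B=D=0$ in the disk. Since $a_2$, $a_3$ and $dS$ are nonnegative, (\ref{coop}) keeps $B$ and $D$ nonnegative farther out. Hence
\begin{equation}\label{outer}
g\le1,\qquad E\le\tfrac12\qquad\text{for}\quad r_-<r\le R .
\end{equation}
In particular $M/R\le1/3$.

We compare the actual outer layers with the continuation of the disk (\ref{disk}) to $P=0$. By (\ref{alg}) and (\ref{j}),
\begin{equation}\label{Phi}
\frac{\Phi}{Eg}=\frac{(2+1/g)^2}{1+2P}\Big(\frac1E+j\Big)+\frac{(2+\gamma)j}{E}+\Big(1+\frac2g+\gamma\Big)j^2,\qquad\gamma=\frac{2(g-P)}{g^2(1+2P)} .
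\end{equation}
At fixed $j$ and $P$, this expression decreases with $E$. It also decreases with $g$ for $g>2P$. Wherever $\dot P<0$, Eqs.~(\ref{bg}) and (\ref{outer}) give $g>4P$ and $0<-\dot P/(Eg)\le1-4P$. At such points
\begin{equation}\label{cmp}
-\frac{dj}{dP}\ge\frac{1}{1-4P}\Big[\frac{\Phi}{Eg}\Big]_{g=1,\,E=1/2}.
\end{equation}

Equality in (\ref{cmp}) is the equation for $j$ in the continued disk. Let $j_{\rm d}(P)$ be its solution with the same initial value at $r_-$. The actual function $j$ increases with $r$ everywhere, including the places where $P$ does not decrease. The comparison theorem for scalar differential equations therefore gives $j(r)\ge j_{\rm d}(P_{\min}(r))$, where $P_{\min}(r)$ is the minimum of $P$ on $[r_-,r]$. Since $j(R)$ is finite, $j_{\rm d}$ stays finite and positive down to $P=0$.

Thus $H<0<V$ throughout the continued disk. By (\ref{exact}) this means
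\begin{equation}
\arctan(T/\sqrt3)<\theta<\arctan(\sqrt3\,T).
\end{equation}
The sum $\theta+\sqrt3\,{\rm artanh}\,T$ is constant in the disk. Using the lower bound on $\theta$ at $T_-=T(r_-)$ and the upper bound at $T_0$, we find
\begin{equation}
\arctan\frac{T_-}{\sqrt3}+\sqrt3\,{\rm artanh}\,T_-<\arctan\sqrt2+\sqrt3\,{\rm artanh}\sqrt{\frac23}<2.941 .
\end{equation}
The left side increases with $T_-$, and it exceeds $2.941$ at $T_-^2=0.793$. Hence $s(r_-)>0.207$. Since $s(r_+)\le1/3$, \emph{a light disk in a stable causal star satisfies}
\begin{equation}\label{causalbound}
0.301<C_{\rm c}<\frac13,\qquad\frac{r_+}{r_-}<1.27 .
\end{equation}

\subsection{An exact stable and causal star with a light disk}\label{sec:ex}

We finally show that such stars exist. For the core we take a member of Heintzmann's family \cite{Hei}, with $n\propto(r^2+2r_-^2)^{3/2}$ and
\begin{equation}
g=\frac{3r^2}{r^2+2r_-^2},\qquad C=\frac{g(1+\eta)}4,\qquad\eta=\frac3{11}\sqrt{\frac{3-g}{1+g}} .
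\end{equation}
We use $g\in[0,1]$ as the radial coordinate, with $\dot g=2g(3-g)/3$. Equations (\ref{bg}) hold with
\begin{gather}
E=\frac g6\Big[9-4g+\eta\,\frac{3-3g-4g^2}{1+g}\Big],\\
k\equiv\frac{d\rho}{dp}-1=\frac43\,\frac{\eta(9+6g+5g^2+2g^3)-(3-2g)(1+g)^2}{(9-4g)(1+g)^2+\eta(3-7g^2-4g^3)} .
\end{gather}
At $r_-$ we have $C_{\rm c}=7/22$, $P=1/22$ and $E=49/66$. We lower $E$ to $1/2$ there and attach the disk (\ref{disk}). Its pressure vanishes at $r_+=R=3M=\sqrt{11}\,r_-/3$.

We need four estimates in the core:
\begin{equation}\label{est}
k\ge0,\qquad\frac{2C}\mu\le\frac{g(3+4g)}4,\qquad\frac E\mu\le\frac{g(35+6g)}{20},\qquad k\le\frac{2-5g+5g^2}{10}.
\end{equation}
Squaring shows that $3(3-g)\le22\eta\le11-5g$. After clearing denominators, each estimate is linear in $\eta$. The first is hardest to satisfy at the lower bound on $\eta$, and the other three at the upper bound. Up to nonnegative factors, they reduce in turn to the nonnegativity on $[0,1]$ of
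\begin{gather*}
(15-\tfrac{285}4g+90g^2)+41g(g-\tfrac12)^2+6g^3(1-g),\\
(1-g)(97-20g),\\
707-402g-379g^2+90g^3,\\
66+g(973-3140g+2693g^2)+g^3(1-g)(305+1455g-300g^2).
\end{gather*}
The quadratics beginning with $15$ and $973$ have negative discriminants, and the cubic in the third line decreases to the value $16$. All other terms are manifestly nonnegative. This proves (\ref{est}). Since $k\ge0$ and $0<p<\rho$ at $r_-$, the configuration is a causal star.

To prove stability, let $N=V/f$. Equations (\ref{static}) and (\ref{V}) give $\dot f/f=(1+k)(N-g)$ and
\begin{equation}\label{N}
\dot N=N\Big(3-\frac E\mu-N\Big)-kN(N-g)-g^2-2g-\frac{2C}\mu .
\end{equation}
Thus $f$ stays positive as long as $N$ does. At the centre $f\propto r^3$, so $N=3/(1+k)\ge5/2$ there.

We compare $N$ with $N_0=(24-5g-15g^2)/10$, which starts below it. This function satisfies
\begin{equation}
6(1-g)-N_0(N_0-g)=\tfrac6{25}+g(1-g)\big(-\tfrac65+\tfrac{21}4g+\tfrac94g^2\big)>0 .
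\end{equation}
At a point where $N=N_0$, Eqs.~(\ref{est}) and (\ref{N}) therefore give
\begin{equation}
600(\dot N-\dot N_0)\ge144-510g+163g^2+1365g^3-1080g^4 .
\end{equation}
The right side equals $82$ at $g=1$. For $g=z/(1+z)$ with $z\ge0$, it equals
\begin{equation}
\frac{(144-\frac{473}{4}z+234z^2)+737z(z-\frac12)^2+82z^4}{(1+z)^4}>0 .
\end{equation}
Hence $N$ cannot reach $N_0$ from above, and $N>2/5$ at the edge of the core.

At $g=1$ we have $1/N-1=-EH/V$. The density jump multiplies this quantity by $33/49$, so $N>98/197$ at the inner edge of the disk. In the disk $k=0$ and $\mu\ge1/3$, and (\ref{N}) gives $\dot N>N-5$ whenever $0<N<1/2$. It follows that
\begin{equation}
N>5-\frac{887}{197}\,\frac r{r_-}\ge5-\frac{887\sqrt{11}}{591}>0
\end{equation}
up to the surface. Thus $f>0$ throughout the star, and $f(R^+)=V(R)>0$. \emph{The star is stable.}

\section{Summary and discussion}

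We have studied the light rings of regular perfect-fluid stars with decreasing density and $0\le p\le\rho$. The results are the following.

(1) A light disk occurs in a causal star if and only if $1/4<C_{\rm c}\le1/4+r_-^2/(12r_+^2)$. The construction of Sec.~\ref{sec:exist} supplies the regular cores assumed in \cite{Hod}, for disks of any width.

(2) The ratios $r_+/r_-$ of the light disks of stable stars fill exactly the interval $(1,W_*)$, where $W_*\simeq1.6295$ is given in closed form by Eq.~(\ref{main}).

(3) The light-ring radii of a stable causal star form the empty set, a pair, or a single closed interval. A light disk in such a star is therefore accompanied by no other light ring. No such star has more than one neck, which answers the question of \cite{KRS} in the negative for barotropic perturbations.

(4) For stable causal stars, the window $1/4\le C_{\rm c}\le5/12$ of \cite{Hod} shrinks to $0.301<C_{\rm c}<1/3$, and $r_+/r_-<1.27$ [Eq.~(\ref{causalbound})].

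(5) The exact star of Sec.~\ref{sec:ex} is stable and causal. It has a light disk with $C_{\rm c}=7/22$ and $r_+/r_-=\sqrt{11}/3$.

Results (1) and (2) are optimal. We have not determined the optimal width for stars that are both stable and causal. By (4) and (5) it lies between $1.105$ and $1.27$. Our stability statements concern linear radial perturbations that preserve the equation of state. Nonradial and nonlinear stability, and perturbations with frozen composition, require separate analyses.

\end{document}
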